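\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Walpha}{{\mathcal W}(\alpha)}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Uniform growth of Sturmian transfer matrices\\ from one operator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a discrete Schr\"odinger operator with Sturmian potential and coupling
$\lambda$, and let $q$ be a continued fraction denominator of the rotation number.
We show that a polynomial in $H$ equals $S^q+S^{-q}+\lambda R$, where $S$ is the
shift and $R$ is a signed sum of reflections of disjoint intervals. This gives
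short, self-contained proofs of three theorems of Damanik and Lenz: the Lyapunov
exponent vanishes uniformly on the spectrum, it exists uniformly at every complex
energy, and for rotation numbers of bounded density the transfer matrices obey a
uniform power law bound on the spectrum. The second theorem is obtained for all
irrational rotation numbers. Trace maps, partitions of words and ergodic theorems
are not used.
\end{abstract}

\section{Introduction}
This paper is about the growth of transfer matrices for the Sturmian operators
\[
(H_{\lambda,\alpha,\theta}u)(m)=u(m+1)+u(m-1)+\lambda v_{\alpha,\theta}(m)u(m)
\]
on $l^2(\ZZ)$. The coupling $\lambda\neq0$ is real, the rotation number
$\alpha=[a_1,a_2,\ldots]\in(0,1)$ is irrational, the phase $\theta$ lies in
$[0,1)$, and
\begin{equation}\label{potential}
v_{\alpha,\theta}(m)=\chi_{[1-\alpha,1)}(m\alpha+\theta \bmod 1)
=\fl{(m+1)\alpha+\theta}-\fl{m\alpha+\theta}.
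\end{equation}
The spectrum is the same for all phases \cite{bist} and is denoted by
$\Sigma_{\lambda,\alpha}$.

As in \cite{dl2}, let $\Walpha$ be the set of finite non-empty words that occur in
some $v_{\alpha,\theta}$. For $E\in\CC$ and a word $w=w_1\ldots w_N$ of length
$|w|=N$, put
\[
M(\lambda,E,w)=T(w_N)\cdots T(w_1),\qquad
T(x)=\begin{pmatrix}E-\lambda x&-1\\ 1&0\end{pmatrix}.
\]
The Lyapunov exponent at phase $\theta$ is
\[
\gamma_\theta(E)=\lim_{N\to\infty}\frac1N
\ln\|M(\lambda,E,v_{\alpha,\theta}(1)\ldots v_{\alpha,\theta}(N))\|,
\]
provided the limit exists. One says that $\alpha$ has bounded density if
\[
A=\sup_{n\geq1}\frac{a_1+\cdots+a_n}{n}
\]
is finite. Throughout, $K=(1+|\lambda|)^2(3+|\lambda|)$. We prove the three main
results of Damanik and Lenz \cite{dl2} in the following form.

\begin{theorem}\label{zero}
Let $\lambda$ and $\alpha$ be arbitrary and let $E\in\Sigma_{\lambda,\alpha}$. Then
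$|w|^{-1}\ln\|M(\lambda,E,w)\|\to0$ as $|w|\to\infty$ in $\Walpha$. Hence
$\gamma_\theta(E)$ exists and is zero for every $\theta$.
\end{theorem}

\begin{theorem}\label{exists}
Let $\lambda$, $\alpha$ and $E\in\CC$ be arbitrary. Then
$|w|^{-1}\ln\|M(\lambda,E,w)\|$ converges as $|w|\to\infty$ in $\Walpha$. Hence
$\gamma_\theta(E)$ exists for every $\theta$ and has the same value for all of them.
\end{theorem}

\begin{theorem}\label{poly}
If $\alpha$ has bounded density, then for every $\lambda$, every
$E\in\Sigma_{\lambda,\alpha}$ and every $w\in\Walpha$,
\[
\|M(\lambda,E,w)\|\leq C|w|^\mu,\qquad
\text{where }\ C=\sqrt2\,K^{4A},\quad \mu=4A\log_2K .
\]
\end{theorem}

Since the statements are uniform over $\Walpha$, they cover every potential in the
hull of the $v_{\alpha,\theta}$.

In \cite{dl2}, Theorems \ref{zero} and \ref{poly} are deduced from the case of zero
phase by partitioning words. That case is quoted from Bellissard, Iochum, Scoppola
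and Testard \cite{bist} and from Iochum, Raymond and Testard \cite{irt},
respectively, and both of these rest on an analysis of the trace map. The passage
to all phases in Theorem \ref{zero} can also be made with Furman's uniform
subadditive bound \cite{fur}. Theorem \ref{exists} is proved in \cite{dl2} for
bounded $(a_n)$. It has since been extended to all $\alpha$, and to all locally
constant ${\rm SL}(2,\RR)$ cocycles, by Damanik and Lenz \cite{dlb}, who use
Boshernitzan's condition and the avalanche principle. Grigorchuk, Lenz, Nagnibeda
and Sell \cite{glns} gave another proof, using leading sequences, Ruelle's theorem
and a criterion for uniformity of cocycles.

What is new here is the proof, which treats the three theorems together and uses
none of these results. Its only outside ingredients are elementary facts on
continued fractions and the spectral mapping theorem for polynomials. For each
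convergent $p/q$ of $\alpha$ it runs as follows.

\begin{itemize}
\item The intervals of length $q$ on which the number of ones differs from $p$ are
disjoint and carry palindromes. Let $R$ reflect each of them, with a sign.
\item The band matrix $S^q+S^{-q}+\lambda R$, where $S$ is the shift, commutes with
$H$. It is therefore a polynomial $P(H)$, and $|P|\leq2+|\lambda|$ on the spectrum.
\item Applied to a solution of $Hu=Eu$, this is a recursion with step $q$. It
determines the growth per $q$ sites up to the factor $K$, which is independent of
$q$.
\end{itemize}

Several earlier ideas enter. The words in the first step are the singular words of
Wen and Wen \cite{ww}, studied for general $\alpha$ in \cite{mel,cw} and used for
Sturmian operators in \cite{d}. Their properties are known, and we reprove the two
that we need. For a $q$-periodic operator the discriminant $\Delta$ satisfies
$\Delta(H)=S^q+S^{-q}$. This is the easy half of the ``magic formula'' of Damanik,
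Killip and Simon \cite{dks}, where commuting band matrices are also exploited,
following Na\u{\i}man. On solutions, that formula is the three-term relation behind
Gordon's lemma \cite{gor,dp}. Reflecting solutions across palindromes is the idea of
\cite{js,hks}; see also \cite{liu} for a combination of reflection and repetition.
We have not found the exact Sturmian identity of the second step in the literature.

Section \ref{prelim} collects the elementary facts we need. The identity is proved
in Section \ref{reflections}. Theorems \ref{zero} and \ref{exists} are derived from
it in Section \ref{lyapunov}, and Theorem \ref{poly} in Section \ref{power}.

\section{Preliminaries}\label{prelim}
We fix $\lambda$ and $\alpha$ and write $v=v_{\alpha,0}$ and
$H=H_{\lambda,\alpha,0}$. Thus $\Sigma_{\lambda,\alpha}$ is the spectrum of $H$.
The following standard fact lets us work with this one operator.

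\begin{prop}\label{words}
Every $w\in\Walpha$ occurs in $v$.
\end{prop}
\begin{proof}
The right side of (\ref{potential}) is integer valued, $1$-periodic in $\theta$ and
right continuous in $\theta$. So a word occurring in $v_{\alpha,\theta}$ still
occurs after any sufficiently small increase of $\theta$. The phases
$t\alpha \bmod 1$, $t\in\ZZ$, are dense, and they give the translates of $v$.
\end{proof}

Let $p_n/q_n$, $n\geq0$, be the convergents of $\alpha$. Their denominators obey
$q_{-1}=0$, $q_0=1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. Hence $q_{n-1}\leq q_n$ and
$q_n\geq2^{(n-1)/2}$ for $n\geq0$. We use the best approximation property
\cite{khin}:
\begin{equation}\label{best}
|q_n\alpha-p_n|<1,\qquad
{\rm dist}(j\alpha,\ZZ)>|q_n\alpha-p_n|\quad\text{for }0<|j|<q_n .
\end{equation}

A matrix $B=(B(i,j))_{i,j\in\ZZ}$ is a band matrix of width $b$ if $B(i,j)=0$
whenever $|i-j|>b$. Band matrices can be multiplied, and applied to arbitrary
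sequences, with no question of convergence.

\begin{prop}\label{band}
A real symmetric band matrix $B$ that commutes with $H$ is a polynomial in $H$.
\end{prop}
\begin{proof}
Let $B$ have width $b$. The $(i,i+b+1)$ entry of $HB=BH$ reads
$B(i+1,i+b+1)=B(i,i+b)$. So the $b$-th upper diagonal of $B$ is a constant $c$, and
by symmetry so is the $b$-th lower diagonal. The matrix $H^b$ has width $b$ and has
ones on these diagonals. Thus $B-cH^b$ vanishes if $b=0$, and otherwise satisfies
the hypotheses with width $b-1$. Induction on $b$ completes the proof.
\end{proof}

\section{Reflections}\label{reflections}
In this section we fix $n\geq0$, write $p=p_n$, $q=q_n$ and $\delta=q\alpha-p$, and
prove the identity on which everything else depends. For $l\in\ZZ$ let
$I_l=\{l,\ldots,l+q-1\}$ and
\[
d(l)=\sum_{m\in I_l}v(m)-p=\fl{l\alpha+\delta}-\fl{l\alpha}\in\{-1,0,1\}.
\]

\begin{definition}
The interval $I_l$ is called singular if $d(l)\neq0$.
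\end{definition}

\begin{lemma}\label{singular}
Distinct singular intervals are disjoint. If $I_l$ is singular, then
$v(l+j)=v(l+q-1-j)$ for $0\leq j<q$.
\end{lemma}
\begin{proof}
Let $I_l$ be singular. Then $\fl{l\alpha}$ and $\fl{l\alpha+\delta}$ are
consecutive integers, say $k-1$ and $k$ in some order. Both $l\alpha$ and
$l\alpha+\delta$ are within $|\delta|$ of $k$, so (\ref{best}) gives
\begin{equation}\label{floors}
\fl{l\alpha+j\alpha}=k+\fl{j\alpha}=\fl{l\alpha+\delta+j\alpha}
\qquad\text{for }0<|j|<q.
\end{equation}
Hence $d(l+j)=0$ for these $j$, which is the first claim. Next,
\[
\fl{(l+j)\alpha}+\fl{(l+q-j)\alpha}
=\fl{l\alpha+j\alpha}+\fl{l\alpha+\delta-j\alpha}+p=2k-1+p
\]
for $0\leq j\leq q$. For $0<j<q$ this follows from (\ref{floors}) and
$\fl{j\alpha}+\fl{-j\alpha}=-1$, and for $j=0,q$ it follows from the choice of $k$.
Subtracting the equations for $j$ and $j+1$ gives the second claim.
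\end{proof}

If $m$ lies in a singular interval $I_l$, let $m^*=2l+q-1-m$ be its mirror image in
$I_l$ and let $\varepsilon(m)=d(l)$. For all other $m$, let $m^*=m$ and
$\varepsilon(m)=0$. Define
\[
(Ru)(m)=\varepsilon(m)u(m^*),\qquad (Su)(m)=u(m+1).
\]
By Lemma \ref{singular}, $R$ is well defined. It is real symmetric with
$\|R\|\leq1$, and $|m^*-m|<q$ for all $m$.

\begin{lemma}\label{identity}
There is a polynomial $P=P_n$ such that
\begin{equation}\label{magic}
P(H)=S^q+S^{-q}+\lambda R .
\end{equation}
In particular, $|P(E)|\leq2+|\lambda|$ for all $E\in\Sigma_{\lambda,\alpha}$.
\end{lemma}
\begin{proof}
Let $e_{i,j}$ be the matrix units and put $X_l=e_{l,l+q}-e_{l+q,l}$. All sums below
are finite in each entry. Shifts commute with each other, and
$v(l+q)-v(l)=d(l+1)-d(l)$. Therefore
\begin{equation}\label{comm}
[H,S^q+S^{-q}]=\lambda\sum_l\bigl(v(l)-v(l+q)\bigr)X_l
=-\lambda\sum_l\bigl(d(l+1)-d(l)\bigr)X_l .
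\end{equation}

Write $R=\sum_l d(l)R_l$, where $R_l$ reflects $I_l$ and is zero off $I_l$. Let
$I_l$ be singular, with right endpoint $r=l+q-1$. The two bonds that join $I_l$ to
its complement contribute
\[
B=e_{l-1,l}+e_{l,l-1}+e_{r,r+1}+e_{r+1,r}
\]
to $H$. The matrix $H-B$ does not couple $I_l$ to its complement, and $v$ is a
palindrome on $I_l$, so $H-B$ commutes with $R_l$. Moreover,
$BR_l=e_{l-1,r}+e_{r+1,l}$, and $R_lB$ is the transpose of this matrix. Thus
$[H,R_l]=[B,R_l]=X_{l-1}-X_l$, and
\[
[H,R]=\sum_l d(l)(X_{l-1}-X_l)=\sum_l\bigl(d(l+1)-d(l)\bigr)X_l .
\]
Comparing with (\ref{comm}), we see that $S^q+S^{-q}+\lambda R$ commutes with $H$.
Proposition \ref{band} now gives (\ref{magic}). For $E\in\Sigma_{\lambda,\alpha}$,
the number $P(E)$ lies in the spectrum of $P(H)$, so
$|P(E)|\leq\|P(H)\|\leq2+|\lambda|$.
\end{proof}

Let $E\in\CC$ and let $u$ be any sequence with $Hu=Eu$, square summable or not.
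Then $P(H)u=P(E)u$, that is,
\begin{equation}\label{rec}
u(m+q)+u(m-q)+\lambda\varepsilon(m)u(m^*)=P(E)\,u(m)\qquad\text{for all }m\in\ZZ.
\end{equation}

\noindent{\it Remark.} For $\alpha=(\sqrt5-1)/2$ and $q=2$, formula (\ref{magic})
reads $H(H-\lambda)-2=S^2+S^{-2}+\lambda R$, where $R$ exchanges the two sites of
each occurrence of $11$. In general, comparing (\ref{rec}) with the
Cayley--Hamilton theorem at a site $m$ with $\varepsilon(m)=0$ shows that $P(E)$ is
the trace of the transfer matrix over $I_m$. So Lemma \ref{identity} recovers the
boundedness of the traces on the spectrum \cite{suto,bist}. We will not need this
identification.

\section{The Lyapunov exponent}\label{lyapunov}
We now read off upper and lower bounds from (\ref{rec}). Fix $E\in\CC$, keep the
notation of Section \ref{reflections}, and set
\[
\rho=\rho_n(E)=\max\Bigl\{1,\frac{|P_n(E)|}{2+|\lambda|}\Bigr\},\qquad
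\tau=1+|E|+|\lambda| .
\]
Then $\|T(0)\|,\|T(1)\|\leq\tau$. By Lemma \ref{identity},
\begin{equation}\label{rhoone}
\rho_n(E)=1\qquad\text{for all }n\geq0\text{ and }E\in\Sigma_{\lambda,\alpha}.
\end{equation}

Let $w\in\Walpha$. By Proposition \ref{words} we may move the origin so that
$w=v(1)\ldots v(|w|)$. Doing so translates the singular intervals and changes
neither $P$ nor the form of (\ref{rec}). Put $M_N=T(v(N))\cdots T(v(1))$ and
$M_0=I$, so that $M(\lambda,E,w)=M_{|w|}$. Let $u:\ZZ\to\CC^2$ solve $Hu=Eu$
componentwise with $u(0)=(0,1)$ and $u(1)=(1,0)$. Then $u$ satisfies (\ref{rec}),
and the rows of $M_N$ are $u(N+1)$ and $u(N)$. Writing $|\cdot|$ for the Euclidean
norm and $F(N)=\max_{0\leq m\leq N}|u(m)|$, we obtain
\begin{equation}\label{rows}
|u(N)|\leq\|M_N\|\leq\sqrt2\,F(N+1),\qquad F(N)\leq\tau^N .
\end{equation}

\begin{lemma}\label{upper}
If $N\geq2q-1$, then $F(N+q)\leq K\rho\,F(N)$.
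\end{lemma}
\begin{proof}
Let $c=1+|P(E)|$, so that $1\leq c\leq(3+|\lambda|)\rho$. Take $k$ with
$N<k\leq N+q$ and put $m=k-q$. Then $0\leq m-q<m\leq N$ and $m^*\geq0$, and
(\ref{rec}) gives
\begin{equation}\label{step}
|u(k)|\leq cF(N)+|\lambda|\,|u(m^*)| .
\end{equation}
{\it Case 1.} $m^*\leq N$. Then $|u(k)|\leq(c+|\lambda|)F(N)$.

\noindent{\it Case 2.} $m^*>N$. Then $m$ and $m^*$ lie in one singular interval
$I$, and $N<m^*<N+q$. The site $m^*-q$ is to the left of $I$. So is $(m^*-q)^*$,
because singular intervals are disjoint. Hence $(m^*-q)^*<m\leq N$, and Case 1
applies with $m^*$ in place of $k$. Inserting the result into (\ref{step}) gives
$|u(k)|\leq(c+c|\lambda|+\lambda^2)F(N)$.

In both cases $|u(k)|\leq(1+|\lambda|)^2cF(N)\leq K\rho F(N)$.
\end{proof}

\begin{lemma}\label{lower}
There is an integer $j\geq1$, depending only on $\rho$, $\tau$ and $q$, such that
$\|M_N\|\geq\tau^{-q}\rho^{N/q-j-1}$ for all $N>jq$.
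\end{lemma}
\begin{proof}
As $\det M_N=1$, we have $\|M_N\|\geq1$, which settles the case $\rho=1$. Let
$\rho>1$ and choose $j$ with $\rho^j>\tau^q$. Since $\det M_{jq}=1$, there is
$m_0\in\{jq,jq+1\}$ with $|u(m_0)|\geq1$. By (\ref{rec}), each site $m$ has a site
$m'$ with $|m'-m|\leq q$ and $|u(m')|\geq\rho|u(m)|$. This produces a sequence
$m_0,m_1,\ldots$ with
\[
|m_{i+1}-m_i|\leq q,\qquad |u(m_i)|\geq\rho^i .
\]
The sequence avoids $\{0,\ldots,q-1\}$: for $i<j$ we have $m_i\geq(j-i)q\geq q$,
and for $i\geq j$ we have $|u(m_i)|>\tau^q\geq F(q)$. It cannot jump over this set,
so it stays positive. It is unbounded because $|u(m_i)|\to\infty$.

Given $N>jq$, let $i$ be the first index with $m_i\geq N$. Then $m_i<N+q$ and
$i\geq(N-m_0)/q\geq N/q-j-1$. Consequently,
\[
\tau^q\|M_N\|\geq\|M_{m_i}\|\geq|u(m_i)|\geq\rho^{N/q-j-1},
\]
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
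We have $N+1\leq2q-1+\fl{N/q}q$. So (\ref{rows}) and $\fl{N/q}$ applications of
Lemma \ref{upper} give
\[
\|M_N\|\leq\sqrt2\,\tau^{2q}(K\rho)^{N/q}.
\]
The constants here and in Lemma \ref{lower} do not depend on where the origin was
placed. Hence, for every $n$, as $|w|\to\infty$ in $\Walpha$,
\begin{equation}\label{squeeze}
\frac{\ln\rho_n}{q_n}\leq\liminf\frac{\ln\|M(\lambda,E,w)\|}{|w|}
\leq\limsup\frac{\ln\|M(\lambda,E,w)\|}{|w|}\leq\frac{\ln\rho_n+\ln K}{q_n}.
\end{equation}
The two outer terms differ by $q_n^{-1}\ln K$, which tends to zero as
$n\to\infty$. Thus the limit exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Insert (\ref{rhoone}) into (\ref{squeeze}) and let $n\to\infty$.
\end{proof}

\section{Polynomial bounds on the transfer matrices}\label{power}
So far we have used one scale $q_n$ at a time. On the spectrum the factor in Lemma
\ref{upper} is the same at every scale, and we can use the scales in succession.

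\begin{lemma}\label{scales}
Let $\alpha$ be any irrational number in $(0,1)$ and let
$E\in\Sigma_{\lambda,\alpha}$. If $w\in\Walpha$ and $|w|<q_n$, then
\[
\|M(\lambda,E,w)\|\leq\sqrt2\,K^{2(a_1+\cdots+a_n)} .
\]
\end{lemma}
\begin{proof}
Let $F$ be as in Section \ref{lyapunov}; it does not depend on the scale. For
$i\geq0$ we have $2q_{i+1}-1\leq(2q_i-1)+2a_{i+1}q_i$. By (\ref{rhoone}), applying
Lemma \ref{upper} $2a_{i+1}$ times with $q=q_i$ gives
\[
F(2q_{i+1}-1)\leq K^{2a_{i+1}}F(2q_i-1).
\]
As $F(2q_0-1)=F(1)=1$, it follows that $F(2q_n-1)\leq K^{2(a_1+\cdots+a_n)}$. Since
$|w|+1\leq2q_n-1$, the claim follows from (\ref{rows}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Choose $n\geq1$ with $q_{n-1}\leq|w|<q_n$. Then $2^{(n-2)/2}\leq|w|$, that is,
$n\leq2+2\log_2|w|$. By Lemma \ref{scales},
\[
\|M(\lambda,E,w)\|\leq\sqrt2\,K^{2An}\leq\sqrt2\,K^{4A}\,|w|^{4A\log_2K},
\]
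which is the stated bound.
\end{proof}

\end{document}
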